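\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\BCS}{\mathsf{BCS}}
\newcommand{\ren}{\mathsf{ren}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\renewcommand{\Re}{\operatorname{Re}}

\title[The $\eps$ Expansion of the Unitary Fermi Gas]{The $\eps$ Expansion for the Ground State Energy of the Unitary Fermi Gas}
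\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the expansion $\xi=\frac12\eps^{3/2}+\frac1{16}\eps^{5/2}\ln\eps+O(\eps^{5/2})$, predicted by Nishida and Son for the Bertsch parameter of the unitary Fermi gas in dimension $4-\eps$. The non-integer dimension is realized by a fractional dispersion relation on $\IZ^4$. For $\eps=0$ we obtain the low density asymptotics of the nearest-neighbor attractive Hubbard model at its binding threshold. The proof rests on a wave function renormalization of the pair field, whose divergent constant makes BCS theory asymptotically exact.
\end{abstract}

\maketitle

\section{Introduction}

Consider a gas of spin-$\frac12$ fermions whose attraction has negligible range and is just strong enough to bind a pair. It has no length scale other than the distance between the particles, so its ground state energy is expected to be a universal multiple $\xi$ of that of the free gas. The determination of $\xi$ was put forward as a challenge by G.~Bertsch in 1999 (see \cite{Baker}). This \emph{unitary Fermi gas} has since become a reference model of strongly interacting matter, from cold atoms to neutron stars (see, \emph{e.g.}, \cite{Zwerger} and references therein). In three dimensions, experiments and simulations give $\xi\approx0.37$ \cite{Carlson,Ku}.

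On the mathematical side, the energy of a Fermi gas is well understood when the scattering length is small compared with the distance between the particles, both in the continuum \cite{LSS,GHNS} and on the lattice \cite{Giuliani,SY}. At unitarity the scattering length is infinite and these expansions do not apply. The physics literature has found a different small parameter in the distance of the dimension from four. Our aim is to prove the first two terms of the resulting expansion, starting from the many-body Hamiltonian in the thermodynamic limit.

\subsection*{The unitary gas near four dimensions: a historical overview}

In dimension $d$, the zero-energy wave function of a resonant pair behaves like $|x|^{2-d}$. Z.~Nussinov and S.~Nussinov \cite{NN} observed that its norm diverges at short distances when $d\ge4$. They concluded that the pairs then act as point-like bosons, and suggested that $\xi$ vanishes at $d=4$. Y.~Nishida and D.T.~Son \cite{NS1,NS2} developed this observation into a perturbation theory in $\eps=4-d$, and found
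\begin{equation}\label{eq:NS}
\xi=\tfrac12\eps^{3/2}+\tfrac1{16}\eps^{5/2}\ln\eps-0.0246\,\eps^{5/2}+\dotsb\;.
\end{equation}
The series was continued in \cite{ADS}. Its first two terms are those of the Bardeen--Cooper--Schrieffer (BCS) trial state \cite{BCS,Leggett}, and fluctuations enter at the third. The derivation uses dimensional regularization, expands around an assumed condensate, and gives no control of the remainder.

Rigorous work at unitarity has mostly been concerned with stability. This was proved for $N+1$ and for $2+2$ particles in \cite{CDFMT,MS1,MS2}, under conditions on the masses. Very recently Y.~Goto \cite{Goto} treated equal masses and all particle numbers, using Lieb's spin-reflection positivity \cite{Lieb}. In three dimensions the results of \cite{Goto} include the existence of the thermodynamic limit and the bounds $0\le\xi\le1$. The underlying lattice estimate \cite[Prop.~2.1 and Cor.~2.3]{Goto} holds in every dimension, and shows that the Hubbard Hamiltonian is non-negative at the two-body threshold. Together with the BCS trial state, it yields $\xi=0$ in four dimensions. It gives no positive lower bound on the energy, however, and to our knowledge no term of \eqref{eq:NS} has been established.

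A proof of \eqref{eq:NS} has to show that the BCS state is almost optimal. Such statements are classical for the \emph{reduced} BCS Hamiltonian, in which only pairs of zero total momentum interact. There the pair field is an average over the whole volume, and it becomes a number in the thermodynamic limit \cite{Haag,Bogolyubov}; see \cite{HP} for a recent quantitative version. The limit of tightly bound pairs has been analyzed within the BCS functional in \cite{HS}. Our interaction is on-site and of order one, so the classical behavior of the pair field must be derived.

\subsection*{Wave function renormalization as the origin of mean-field behavior}

As in rigorous work on the Wilson--Fisher expansion \cite{BMS,Slade}, we keep the space fixed and vary the power of the Laplacian. On $\IZ^4$, a dispersion relation $\omega(k)\simeq|k|^{8/d}$ has the low-energy density of states of a non-relativistic particle in dimension $d$. We write $\xi(\eps,\rho)$ for the ratio of the interacting to the free ground state energy at density $\rho$. The zero-range limit is the limit $\rho\to0$.

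Our small parameter is the one identified in \cite{NN,NS1}, namely the inverse of the squared norm $Z$ of the pair wave function. We replace the on-site pair field $\ph$ by a field $X$ that annihilates a pair with the resonant wave function and is divided by $Z$. On states of low energy the two fields almost agree. As operators they are very different: $[\ph,\ph^*]$ is of order one, whereas the bounds on the commutators of $X$ carry a factor $1/Z$. This allows us to estimate the pairing amplitude once for particles and once for holes. The uncontrolled three-body terms of the two estimates cancel, and the BCS energy remains.

To reach the second term of \eqref{eq:NS} we need to know that spatial variations of $\ph$ cost an energy proportional to $Z$. We prove this stiffness in every translation-invariant state, using only the anticommutation relations. The paper is organized as follows.

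\begin{itemize}
\setlength{\itemsep}{2mm}
\item In \S\ref{sec:model} we define the model, compute the BCS upper bound, and write the energy as an integral of squares over all scales.
\item In \S\ref{sec:wfr} we carry out the wave function renormalization. We determine the size of the pair field, prove the stiffness estimate, and construct $X$.
\item In \S\ref{sec:energy} we show that BCS theory gives the energy, the double occupancy and the momentum distribution, uniformly as $(\eps,\rho)\to0$ (Theorem~\ref{thm:main}). It follows that every limit point of $\xi(\eps,\rho)$ as $\rho\to0$ equals
\[
\tfrac12\eps^{3/2}+\tfrac1{16}\eps^{5/2}\ln\eps+O(\eps^{5/2})
\]
(Corollary~\ref{cor:eps}). For the ordinary Hubbard model on $\IZ^4$ we find $\xi(0,\rho)\sim4|\ln\rho|^{-3/2}$, together with the next correction (Corollary~\ref{cor:four}).
\item Appendix~\ref{app} contains the evaluation of some one-particle integrals.
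\end{itemize}

\subsection*{Notation}
\begin{itemize}
\item For a function on $\IT^4=[-\pi,\pi]^4$ we write $\int f=(2\pi)^{-4}\int_{\IT^4}f(k)\dd k$ and $\|f\|_2^2=\int|f|^2$. All other integrals are written with their limits.
\item The letters $c,C$ denote positive constants that may change from line to line. They do not depend on $\eps$, on $\rho$ or on the state, and neither do the constants implicit in $O(\cdot)$.
\end{itemize}

\section{The Resonant Fermi Gas on the Lattice}\label{sec:model}

\subsection{The model}

Let $0\le\eps\le\frac12$, and set
\[
d=4-\eps\;,\qquad s=\frac4d\;,\qquad \omega(k)=\Bigl(\sum_{j=1}^4(2-2\cos k_j)\Bigr)^{s}\;.
\]
The sum in brackets is comparable to $|k|^2$ and equals $|k|^2+O(|k|^4)$. Hence the integrated density of states $n(x)=\int\mathbf 1_{\{\omega\le x\}}$ satisfies, for all $x>0$,
\begin{equation}\label{eq:dos}
n(x)\le Cx^{d/2}\;,\qquad n(x)=c_0x^{d/2}+O(x^{(d+1)/2})\;,\qquad c_0=\frac1{32\pi^2}\;.
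\end{equation}
By the layer cake formula, for $\Delta>0$ and any non-increasing $\Phi\ge0$,
\begin{equation}\label{eq:layer}
\int\Phi(\omega/\Delta)\le C\Delta^{d/2}\int_0^\infty\Phi(x)\,x^{d/2-1}\dd x\;.
\end{equation}

We work in the CAR algebra of spin-$\frac12$ fermions on $\IZ^4$. For $f\in L^2(\IT^4)$, let $a(f)$ and $b(f)$ annihilate a particle with momentum wave function $f$ and spin up or down, respectively. These operators are anti-linear in $f$ and have norm $\|f\|_2$. Translations act by $\tau_ya(f)=a(\e^{-ik\cdot y}f)$, and likewise on $b$. The operator
\[
B=b(1)a(1)
\]
annihilates a pair at the origin, and $B^*B=n_{0\up}n_{0\dn}$. The Hamiltonian is
\[
H=\mathrm d\Gamma(\omega)-U\sum_{y\in\IZ^4}n_{y\up}n_{y\dn}\;,\qquad U=\frac2G\;,\qquad G=\int\frac1\omega<\infty\;.
\]
The coupling satisfies $U\int(2\omega)^{-1}=1$, which is the condition for two particles to be at the threshold of binding. For $\eps=0$, $H$ is the attractive Hubbard Hamiltonian with nearest-neighbor hopping.

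Let $\langle\,\cdot\,\rangle$ be a translation-invariant state, and let $\Psi$ be its GNS vector. There are functions $0\le\gamma_\up,\gamma_\dn\le1$ on $\IT^4$ with $\|a(f)\Psi\|^2=\int|f|^2\gamma_\up$ and $\|b(f)\Psi\|^2=\int|f|^2\gamma_\dn$. Put $\gamma=\frac12(\gamma_\up+\gamma_\dn)$. The density and the energy per site of the state are
\[
\rho=2\int\gamma\;,\qquad \cE=2\int\omega\gamma-U\|B\Psi\|^2\;.
\]

\begin{defn}[Bertsch ratio]
Let $e(\rho)$ be the minimum of $\cE$ over all translation-invariant states of density $\rho$, and let $e_0(\rho)$ be the same minimum with $U$ replaced by $0$. We set $\xi(\eps,\rho)=e(\rho)/e_0(\rho)$.
\end{defn}

\begin{rem*}
The minima exist by weak-$*$ compactness. Moreover, $e(\rho)$ is the usual thermodynamic limit of $E_\Lambda(N)/|\Lambda|$, where $E_\Lambda(N)$ is the $N$-particle ground state energy in a cube $\Lambda$ and $N/|\Lambda|\to\rho\in(0,2)$. Indeed, tiling $\IZ^4$ with copies of a ground state and averaging over translations gives $e(N/|\Lambda|)\le E_\Lambda(N)/|\Lambda|$, and $e$ is convex, hence continuous. Conversely, restrict a minimizer to a fixed large cube and decompose it according to the particle number. Fill the subcubes of $\Lambda$ with these components in the corresponding proportions, and adjust $N$ on $o(|\Lambda|)$ sites. In both constructions, hopping between different cubes has expectation zero.
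\end{rem*}

\subsection{The BCS state and the small parameter}

For $0<\rho<1$, let $\Delta>0$ be the unique solution of $\rho=2\int\gamma_\BCS$, where
\[
E=\sqrt{\omega^2+\Delta^2}\;,\qquad\gamma_\BCS=\frac12\Bigl(1-\frac\omega E\Bigr)\;.
\]
Define
\[
e_\BCS=\int\Bigl(\omega-E+\frac{\Delta^2}{2\omega}\Bigr)=\int\frac{(E-\omega)^2}{2\omega}\;.
\]

\begin{lem}\label{lem:upper}
We have $e(\rho)\le e_\BCS$.
\end{lem}
\begin{proof}
Take the translation-invariant quasi-free state with $\gamma_\up=\gamma_\dn=\gamma_\BCS$ and pairing function $\sqrt{\gamma_\BCS(1-\gamma_\BCS)}=\Delta/(2E)$ (see, \emph{e.g.}, \cite{BLS}). Its kinetic energy is $\int(\omega-\omega^2/E)$, and
\[
U\|B\Psi\|^2\ge U|\langle B\rangle|^2\ge2\Delta|\langle B\rangle|-\frac{\Delta^2}U=\int\Bigl(\frac{\Delta^2}E-\frac{\Delta^2}{2\omega}\Bigr)\;.\qedhere
\]
\end{proof}

\begin{defn}[Low-energy state]
A \emph{low-energy state} is a translation-invariant state of density $\rho$ with $\cE\le e_\BCS$.
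\end{defn}

Every minimizer is thus a low-energy state. Our estimates are expressed through
\begin{equation}\label{eq:L}
\nu=\Delta^{d/2}\;,\qquad L=\frac12\int_\Delta^1x^{\eps/2-1}\dd x=
\begin{cases}(1-\Delta^{\eps/2})/\eps&\text{if }\eps>0,\\[1mm] \frac12\ln(1/\Delta)&\text{if }\eps=0.\end{cases}
\end{equation}
The number $L$ tends to infinity if and only if $(\eps,\rho)\to0$. \emph{From now on we assume that $L\ge L_0$, for a sufficiently large absolute constant $L_0$.} Note that
\begin{equation}\label{eq:small}
\eps\le1/L\;,\qquad\Delta\le\e^{-2L}\;.
\end{equation}

\begin{defn}[Renormalization constant]
Let $p(t)=\int\e^{-2t\omega}$ and $\eta(x)=1-(1+2x)\e^{-2x}$. We set
\[
Z(t)=\int_0^tt'p(t')\dd t'=\int\frac{\eta(t\omega)}{(2\omega)^2}\;,\qquad T=\frac1{L^2\Delta}\;,\qquad Z=Z(T)\;.
\]
\end{defn}

Thus $Z(t)$ is the squared norm of the zero-energy pair wave function $1/(2\omega)$, with energies below $1/t$ cut off. By \eqref{eq:layer} we have $p(t)\le Ct^{-d/2}$, and by \eqref{eq:small} we have $T\ge\e^{2L}/L^2$. The following lemma is proved in Appendix~\ref{app}.

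\begin{lem}\label{lem:integrals}
We have
\begin{gather}
\Delta^2Z(1/\Delta)=c_0\nu\bigl(L+O(1)\bigr)\;,\qquad\rho=2\Delta^2Z(1/\Delta)+O(\nu)\;,\qquad\Delta^2Z\ge c\nu L\;,\label{eq:Z}\\
e_\BCS=\tfrac23c_0\Delta\nu\bigl(1+O(1/L)\bigr)\;,\qquad e_0(\rho)=\tfrac43c_0\Delta\nu L^{1+2/d}\bigl(1+O(1/L)\bigr)\;.\label{eq:energies}
\end{gather}
\end{lem}

\subsection{Decomposition of the energy by scales}

Fix a translation-invariant state. We introduce the \emph{bare pair field} and its size,
\[
\ph=B/G\;,\qquad m=\|\ph\Psi\|\;.
\]
Let $a_t=a(\e^{-t\omega})$, $b_t=b(\e^{-t\omega})$ and $B_t=b_ta_t$, and denote $t$-derivatives by a dot. Then $\{a_t,a_t^*\}=\{b_t,b_t^*\}=p(t)$. Define
\begin{equation}\label{eq:q}
q(t)=\|(\dot a_t+b_t^*\ph)\Psi\|^2+\|(\dot b_t-a_t^*\ph)\Psi\|^2+\|a_t\ph\Psi\|^2+\|b_t\ph\Psi\|^2\;.
\end{equation}

\begin{lem}\label{lem:sos}
We have $\cE=2\int_0^\infty q(t)\dd t$. With $\cE_<\coloneqq2\int_0^Tq(t)\dd t$ and $h\coloneqq\e^{-T\omega}$,
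\begin{equation}\label{eq:split}
\cE-\cE_<=2\int h^2\omega\gamma-4\Re\langle\ph^*B_T\rangle+2m^2\int\frac{h^2}\omega\;.
\end{equation}
\end{lem}
\begin{proof}
Let $Y(t)=\int\omega^2\e^{-2t\omega}\gamma$, so that $\|\dot a_t\Psi\|^2+\|\dot b_t\Psi\|^2=2Y(t)$. We have $\dot B_t=b_t\dot a_t-a_t\dot b_t$. Moreover $\|b_t^*\ph\Psi\|^2+\|b_t\ph\Psi\|^2=m^2p(t)$, and the same holds for $a_t$. Expanding the squares therefore gives
\[
q(t)=2Y(t)+2\Re\langle\ph^*\dot B_t\rangle+2m^2p(t)\;.
\]
Since $\|B_t\|\le p(t)\to0$, integration over $(T,\infty)$ yields \eqref{eq:split}. Integration over $(0,\infty)$ yields $2\int_0^\infty q(t)\dd t=2\int\omega\gamma-4Gm^2+2Gm^2=\cE$.
\end{proof}

\begin{rem*}
The lemma contains the bound $\cE\ge0$, which for $\eps=0$ is due to Goto \cite{Goto}. A related use of the anticommutation relations appears in \cite[(2.6)]{Goto}. Adding the squares of a cubic operator and of a reordered partner, so that the terms of highest degree cancel, is a familiar device; it underlies Erdahl's representability conditions \cite{Erdahl}. What we need below is the information carried by each of the four squares.
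\end{rem*}

\section{Wave Function Renormalization of the Pair Field}\label{sec:wfr}

\subsection{Wave function renormalization I: normalization}

We first show that the density of pairs is $4m^2Z(1/\Delta)$ to leading order. This fixes $m$.

\begin{prop}\label{prop:density}
In every low-energy state,
\begin{equation}\label{eq:m}
2m=\Delta\bigl(1+O(1/L)\bigr)\;,
\end{equation}
and for all $u>0$,
\begin{equation}\label{eq:lowmodes}
\int\e^{-u\omega/\Delta}\gamma\le C\nu u^{-1/4}\;.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{eq:energies} we have $\int_0^\infty q(t)\dd t\le C\Delta\nu$. In the direct sum of four copies of the GNS space, $q(t)$ is the squared distance between
\[
(\dot a_t\Psi,\dot b_t\Psi,0,0)\qquad\text{and}\qquad(-b_t^*\ph\Psi,a_t^*\ph\Psi,a_t\ph\Psi,b_t\ph\Psi)\;.
\]
These vectors have squared norms $2Y(t)$ and $2m^2p(t)$. Hence $|\sqrt Y-m\sqrt p|\le\sqrt{q/2}$, and so
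\begin{equation}\label{eq:Y}
|Y-m^2p|\le2m\sqrt{pq}+q\;,\qquad Y\le2m^2p+q\;.
\end{equation}
Since $0\le\gamma\le1$ and $\int(1-\eta(\omega/\Delta))\le C\nu$ by \eqref{eq:layer}, we have for all $t\ge0$
\begin{equation}\label{eq:count}
\int\e^{-2t\omega}\gamma=\int\e^{-2t\omega}\eta(\omega/\Delta)\gamma+O(\nu)=4\int_0^{1/\Delta}t'\,Y(t+t')\dd t'+O(\nu)\;.
\end{equation}

Take $t=0$ and use the first bound in \eqref{eq:Y}. The Cauchy--Schwarz inequality and the bound $\int_0^{1/\Delta}t^2p(t)\dd t\le C\nu\Delta^{-3}$ give
\[
\rho/2=4m^2Z(1/\Delta)+O\bigl(\nu+\nu m/\Delta\bigr)\;.
\]
Comparing with \eqref{eq:Z}, we find $|(2m/\Delta)^2-1|\le C(1+2m/\Delta)/L$. This is \eqref{eq:m}.

For $u\le1$, take $t=u/(2\Delta)$ in \eqref{eq:count} and use the second bound in \eqref{eq:Y}. As $\Delta^2t'p(t')\le C\nu/t'$ for $t'\le2/\Delta$, we obtain
\[
\int\e^{-u\omega/\Delta}\gamma\le C\nu+C\Delta^2\int_t^{2/\Delta}t'p(t')\dd t'\le C\nu\ln(4/u)\le C\nu u^{-1/4}\;.
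\]
For $u\ge1$, the left-hand side is at most $C\nu u^{-d/2}$ by \eqref{eq:layer}.
\end{proof}

\subsection{Wave function renormalization II: stiffness}

The squares in \eqref{eq:q} involve the pair field at a single site. Nevertheless they control its spatial variation, because the relations that they impose at two different sites must be compatible with the anticommutation relations.

\begin{prop}[Stiffness]\label{prop:stiff}
There is an absolute constant $t_*$ with the following property. In every translation-invariant state, for $t_*\le t\le r^{2s}$ and $y\in\IZ^4$ with $|y|_\infty\le r$,
\begin{equation}\label{eq:stiff}
t\,p(t)\,\|(\tau_y\ph-\ph)\Psi\|^2\le Cr^{2s}q(t)\;.
\end{equation}
\end{prop}
\begin{proof}
Let $\ell=t^{1/(2s)}$, $f=\e^{-t\omega}/\sqrt{p(t)}$ and $g=t\omega f$, so that $\|f\|_2=1$. Suppose first that $y$ lies on a coordinate axis and that $z=|y|/\ell\in[1,2]$. Put
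\[
A_0=\int f^2\cos(k\cdot y)\;,\qquad A_1=\int fg\cos(k\cdot y)\;,\qquad A_2=\int fg\;.
\]
Substitute $k=P/\ell$. The function $t\omega(P/\ell)$ is at least $c(|P|^2-1)$, and it converges to $|P|^2$ as $t\to\infty$ and $\eps\to0$. By dominated convergence, in this limit $\|g\|_2$ stays bounded and, uniformly in $z$,
\[
A_0=\e^{-z^2/8}+o(1)\;,\qquad A_1=\Bigl(1-\frac{z^2}{16}\Bigr)\e^{-z^2/8}+o(1)\;,\qquad A_2=1+o(1)\;.
\]
Recall that $\eps\le1/L_0$. If $t_*$ and $L_0$ are large, we therefore have $\ell\ge4$ and
\begin{equation}\label{eq:nondeg}
\|g\|_2\le C\;,\qquad A_1\ge c\;,\qquad A_0A_2-A_1\ge c\;.
\end{equation}

Let $x$ be one of the two sites $0,y$, and let $\bar x$ be the other. Set
\[
\alpha_x=\tau_xa(f)\;,\quad\beta_x=\tau_xb(f)\;,\quad\alpha'_x=\tau_xa(g)\;,\quad\beta'_x=\tau_xb(g)\;,\quad\Theta_x=t\,(\tau_x\ph)\Psi\;.
\]
Since $\omega$ is even,
\[
\{\beta_x,\beta_x^*\}=1\;,\quad\{\beta_x,\beta_{\bar x}^*\}=A_0\;,\quad\{\beta'_x,\beta_{\bar x}^*\}=A_1\;,\quad\{\beta'_x,\beta_x^*\}=A_2\;,
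\]
and the same relations hold for $\alpha$. For two vectors, write $V\approx W$ if $\|V-W\|\le Ct\sqrt{q(t)/p(t)}$. This relation is preserved by the operators $\alpha_x,\beta_x,\alpha'_x,\beta'_x$ and their adjoints, which have bounded norms. By \eqref{eq:q} and translation invariance,
\begin{equation}\label{eq:rel}
\alpha'_x\Psi\approx\beta_x^*\Theta_x\;,\qquad\beta'_x\Psi\approx-\alpha_x^*\Theta_x\;,\qquad\alpha_x\Theta_x\approx0\;,\qquad\beta_x\Theta_x\approx0\;.
\end{equation}
This system is invariant under the spin exchange $(\alpha,\beta)\mapsto(\beta,-\alpha)$. We deduce from it that $\Theta_0\approx\Theta_y$.

\smallskip
\emph{Step 1.} Since $(\alpha'_x)^2=0$,
\[
0=\beta_x\alpha'_x\alpha'_x\Psi\approx-\alpha'_x\beta_x\beta_x^*\Theta_x=-\alpha'_x(1-\beta_x^*\beta_x)\Theta_x\approx-\alpha'_x\Theta_x\;.
\]
By spin exchange, $\beta'_x\Theta_x\approx0$ as well.

\smallskip
\emph{Step 2.} Let $V=\alpha'_{\bar x}\Theta_x$. By \eqref{eq:rel} and Step~1 we have $\beta_xV\approx0$ and $\beta'_xV\approx0$. Furthermore,
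\[
0=\{\alpha'_{\bar x},\alpha'_x\}\Psi\approx-\beta_x^*V-\beta_{\bar x}^*\alpha'_x\Theta_{\bar x}\;.
\]
Applying $\beta_{\bar x}^*$ removes the last term and gives $\beta_{\bar x}^*\beta_x^*V\approx0$. We now apply $\beta_x$ and then $\beta'_x$, and anticommute them to the right:
\[
0\approx\beta'_x\beta_x\beta_{\bar x}^*\beta_x^*V\approx\beta'_x\bigl(A_0\beta_x^*-\beta_{\bar x}^*\bigr)V\approx(A_0A_2-A_1)V\;.
\]
By \eqref{eq:nondeg}, $\alpha'_{\bar x}\Theta_x\approx0$. By spin exchange, $\beta'_{\bar x}\Theta_x\approx0$.

\smallskip
\emph{Step 3.} By \eqref{eq:rel} and Step~2,
\begin{align*}
0=\{\beta'_y,\alpha'_0\}\Psi&\approx\beta'_y\beta_0^*\Theta_0-\alpha'_0\alpha_y^*\Theta_y\\
&=A_1(\Theta_0-\Theta_y)-\beta_0^*\beta'_y\Theta_0+\alpha_y^*\alpha'_0\Theta_y\approx A_1(\Theta_0-\Theta_y)\;.
\end{align*}
Writing $D(y)=\|(\tau_y\ph-\ph)\Psi\|$, we have shown that $D(y)\le C\sqrt{q(t)/p(t)}$ for all $y$ on a coordinate axis with $\ell\le|y|\le2\ell$.

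\smallskip
\emph{Step 4.} By translation invariance, $D$ is even and subadditive. Every integer of modulus at most $\ell/2$ is the difference of two integers in $[\ell,2\ell]$. The bound of Step~3 therefore extends to all $y$ on an axis with $|y|\le\ell/2$. Since $r\ge\ell\ge4$, any $y$ with $|y|_\infty\le r$ is a sum of at most $Cr/\ell$ such vectors. Hence $D(y)^2\le C(r/\ell)^2q(t)/p(t)$. Finally, $(r/\ell)^2\le(r/\ell)^{2s}=r^{2s}/t$ because $s\ge1$.
\end{proof}

Every scale contributes to the stiffness, and the contributions add up to the renormalization constant.

\begin{cor}\label{cor:stiff}
If $r^{2s}\ge T$ and $|y|_\infty\le r$, then $\|(\tau_y\ph-\ph)\Psi\|^2\le Cr^{2s}\cE_</Z$.
\end{cor}
\begin{proof}
Integrate \eqref{eq:stiff} over $t_*\le t\le T$. By \eqref{eq:Z} and $\nu\ge\Delta^2$ we have $Z\ge cL$, whereas $Z(t_*)\le t_*^2/2$. Thus $Z-Z(t_*)\ge Z/2$ for large $L_0$.
\end{proof}

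\subsection{Wave function renormalization III: the renormalized field}

\begin{defn}[Renormalized pair field]
We set
\[
\ph_\ren=-\frac1{2Z}\int_0^Tt\,\dot B_t\dd t\;.
\]
For $\theta\ge T$, let $r=\lceil\theta^{1/(2s)}\rceil$ and $w_r(y)=\prod_{j=1}^4r^{-1}(1-|y_j|/r)_+$. We define the spatial average
\[
X_\theta=\sum_{y\in\IZ^4}w_r(y)\,\tau_y\ph_\ren\;.
\]
\end{defn}

The Fej\'er weights $w_r$ sum to one. Their Fourier series $\chi_r(P)=\sum_yw_r(y)\e^{iP\cdot y}$ satisfies
\begin{equation}\label{eq:fejer}
0\le\chi_r\le1\;,\qquad\int\chi_r=r^{-4}\le\theta^{-d/2}\;.
\end{equation}

\begin{prop}\label{prop:X}
Fix a translation-invariant state, and let $\theta\ge T$ and $X=X_\theta$. There are numbers $\delta,\kappa,\kappa'\ge0$ with
\begin{equation}\label{eq:params}
\delta^2\le\frac{C\theta\,\cE_<}Z\;,\qquad\kappa^2\le\frac C{\theta^{d/2}Z}\;,\qquad\kappa'\le\frac T{\theta^{d/2}Z}\;,
\end{equation}
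such that the following properties hold for all $f\in L^2(\IT^4)$:
\begin{itemize}
\item $\|(X-\ph)\Psi\|\le\delta$;
\item $XX^*\le X^*X+\kappa^2$;
\item $X$ commutes with $a(f)$ and $b(f)$, and $[a(f),X^*]$ and $[b(f),X^*]$ have norm at most $\kappa'\|f\|_2$.
\end{itemize}
\end{prop}
\begin{proof}
The anticommutation relations give
\[
\dot B_t+2p(t)\ph=b_t(\dot a_t+b_t^*\ph)-a_t(\dot b_t-a_t^*\ph)+a_t^*a_t\ph+b_t^*b_t\ph\;,
\]
so that $\|(\dot B_t+2p(t)\ph)\Psi\|\le2\sqrt{p(t)q(t)}$. By the definition of $Z$, the Cauchy--Schwarz inequality and $\int_0^Tt^2p(t)\dd t\le TZ$,
\[
\|(\ph_\ren-\ph)\Psi\|\le\frac1Z\int_0^Tt\sqrt{p(t)q(t)}\dd t\le\Bigl(\frac{T\cE_<}Z\Bigr)^{1/2}\;.
\]
Since $\theta\ge T\ge1$, we have $\theta\le r^{2s}\le C\theta$. The first property now follows from translation invariance and Corollary~\ref{cor:stiff}.

The assignment $\overline{g(k)}\,\overline{f(l)}\mapsto b(f)a(g)$ extends to a bounded linear map from trace class kernels to the CAR algebra. Under this map, $X$ is the image of
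\[
K(k,l)=\frac1{2Z}\,\chi_r(k+l)\,\psi\bigl(\omega(k)+\omega(l)\bigr)\;,\qquad\psi(S)=\int_0^TtS\e^{-tS}\dd t\;.
\]
This kernel is trace class, being a finite sum of integrals of rank-one kernels. Its singular value decomposition gives $X=\sum_j\sigma_j\,b(f_j)a(g_j)$, with $\sigma_j\ge0$ and orthonormal families $(f_j)$ and $(g_j)$. As in \cite{Yang}, this normal form yields
\[
[X,X^*]=\sum_j\sigma_j^2\bigl(1-a(g_j)^*a(g_j)-b(f_j)^*b(f_j)\bigr)\;,\qquad[a(f),X^*]=\sum_j\sigma_j\langle f,g_j\rangle\,b(f_j)^*\;,
\]
and a similar formula for $[b(f),X^*]$. The last two properties thus hold with $\kappa^2=\sum_j\sigma_j^2$ and $\kappa'=\max_j\sigma_j$.

It remains to bound these two norms of $K$. We have $0\le\psi(S)\le\min(T,1/S)$. The Schur test and \eqref{eq:fejer} give the bound on $\kappa'$. Also by \eqref{eq:fejer},
\[
\kappa^2\le\frac{\theta^{-d/2}}{4Z^2}\int\min(T,1/\omega)^2\;.
\]
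The last integral is at most $CZ$, since $\int_0^Tt\e^{-2t\omega}\dd t\ge c\min(T,1/\omega)^2$.
\end{proof}

\section{The Ground State Energy}\label{sec:energy}

\subsection{Pairing of particles and of holes}

In view of \eqref{eq:split}, we need an upper bound on the pairing amplitude $\langle\ph^*B_T\rangle$. The next lemma gives two bounds, in which the three-body term $\|b(f)\ph\Psi\|^2$ appears with opposite signs.

\begin{lem}\label{lem:pair}
Let $\theta\ge T$, and let $\delta,\kappa,\kappa'$ be as in Proposition~\ref{prop:X}. For all $f,g\in L^2(\IT^4)$,
\begin{align}
2|\langle\ph^*b(f)a(g)\rangle|&\le\int|g|^2\gamma_\up+m^2\|f\|_2^2-\|b(f)\ph\Psi\|^2\;,\label{eq:particle}\\
2|\langle\ph^*b(f)a(g)\rangle|&\le\int|g|^2(1-\gamma_\up)+\|b(f)\ph\Psi\|^2+\kappa^2\int|f|^2\gamma_\dn+(4\delta+2\kappa')\|f\|_2\|g\|_2\;.\label{eq:hole}
\end{align}
The same inequalities hold with the two spins exchanged.
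\end{lem}
\begin{proof}
The left-hand side is at most $\|a(g)\Psi\|^2+\|b(f)^*\ph\Psi\|^2$, and this is \eqref{eq:particle}.

For \eqref{eq:hole}, we replace $\ph$ by $X=X_\theta$ and move $a(g)$ to the left, using
\[
X^*b(f)a(g)=-a(g)X^*b(f)+[a(g),X^*]\,b(f)\;.
\]
Proposition~\ref{prop:X} then gives
\[
|\langle\ph^*b(f)a(g)\rangle|\le\|a(g)^*\Psi\|\,\|X^*b(f)\Psi\|+(\delta+\kappa')\|f\|_2\|g\|_2\;.
\]
By the same proposition,
\begin{align*}
\|X^*b(f)\Psi\|&\le\bigl(\|b(f)X\Psi\|^2+\kappa^2\|b(f)\Psi\|^2\bigr)^{1/2}\\
&\le\bigl(\|b(f)\ph\Psi\|^2+\kappa^2\|b(f)\Psi\|^2\bigr)^{1/2}+\delta\|f\|_2\;.
\end{align*}
Since $\|a(g)^*\Psi\|^2=\int|g|^2(1-\gamma_\up)\le\|g\|_2^2$, the inequality $2xy\le x^2+y^2$ completes the proof.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Every low-energy state satisfies
\begin{equation}\label{eq:lower}
\cE\ge e_\BCS+\frac12\cE_<+\frac2{\sqrt L}\int\frac{\Delta^2h^2}{\omega+\Delta}\,|\gamma-\gamma_\BCS|-\frac{C\Delta\nu}L\;.
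\end{equation}
\end{prop}
\begin{proof}
To produce the third term on the right, we perturb the dispersion relation by
\[
\zeta=\frac1{\sqrt L}\,\frac{\Delta^2}{\omega+\Delta}\,\operatorname{sgn}(\gamma_\BCS-\gamma)\;.
\]
For the energy alone one could take $\zeta=0$. Set
\[
\tilde\omega=\omega+\zeta\;,\qquad\tilde E=\sqrt{\tilde\omega^2+\Delta^2}\;,\qquad\lambda_\pm=\tfrac12(\tilde E\pm\tilde\omega)\;.
\]
These functions satisfy
\begin{equation}\label{eq:lambda}
\lambda_++\lambda_-=\tilde E\;,\qquad\lambda_+^2-\lambda_-^2=\tilde E\tilde\omega\;,\qquad\lambda_-^2+\tfrac14\Delta^2=\tilde E\lambda_-\;.
\end{equation}
For $L\ge16$ we have $|\zeta|\le\Delta/4$, and therefore
\begin{equation}\label{eq:lambdabounds}
\tilde E\ge\frac{\omega+\Delta}2\;,\qquad0<\lambda_-=\frac{\Delta^2}{4\lambda_+}\le\frac{2\Delta^2}{\omega+\Delta}\;.
\end{equation}

\smallskip
\emph{Step 1: the pairing amplitude.} Let $f_t=h\e^{-t\tilde E}$. Differentiating $b(f_t)a(f_t)$, we find
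\[
B_T=b(h)a(h)=\int_0^\infty\bigl(b(f_t)a(\tilde Ef_t)-a(f_t)b(\tilde Ef_t)\bigr)\dd t\;.
\]
Split $\tilde Ef_t=\lambda_+f_t+\lambda_-f_t$. We apply \eqref{eq:particle} with $(f,g)=(f_t,\lambda_+f_t)$, and \eqref{eq:hole} with $(f,g)=(f_t,\lambda_-f_t)$ and a value $\theta=\theta(t)$ chosen in Step~3. The three-body terms cancel, and \eqref{eq:lambda} gives
\[
2|\langle\ph^*b(f_t)a(\tilde Ef_t)\rangle|\le\int f_t^2\bigl(m^2+\lambda_-^2+\tilde E\tilde\omega\gamma_\up\bigr)+\kappa^2\int f_t^2\gamma_\dn+(4\delta+2\kappa')\|f_t\|_2\|\lambda_-f_t\|_2\;.
\]
We add the same bound with the spins exchanged, and integrate using $\int_0^\infty f_t^2\dd t=h^2/(2\tilde E)$. By \eqref{eq:lambda},
\[
4|\langle\ph^*B_T\rangle|\le\int h^2\Bigl(2\tilde\omega\gamma+\tilde E-\tilde\omega+\frac{2m^2-\Delta^2/2}{\tilde E}\Bigr)+R\;,
\]
where, with $\delta,\kappa,\kappa'$ depending on $t$ through $\theta(t)$,
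\[
R=4\int_0^\infty\Bigl(\kappa^2\int f_t^2\gamma+(4\delta+2\kappa')\|f_t\|_2\|\lambda_-f_t\|_2\Bigr)\dd t\;.
\]
Inserting this in \eqref{eq:split}, we obtain
\begin{equation}\label{eq:step1}
\cE-\cE_<\ge\int h^2\Bigl(\tilde\omega-\tilde E+\frac{\Delta^2}{2\omega}-2\zeta\gamma\Bigr)+\Bigl(2m^2-\frac{\Delta^2}2\Bigr)\int h^2\Bigl(\frac1\omega-\frac1{\tilde E}\Bigr)-R\;.
\end{equation}

\smallskip
\emph{Step 2: the explicit terms.} Since $\tilde E-\omega=2\lambda_-+\zeta$, \eqref{eq:lambdabounds} and \eqref{eq:layer} give
\[
\int\Bigl|\frac1\omega-\frac1{\tilde E}\Bigr|\le C\int\frac{\Delta^2}{\omega(\omega+\Delta)^2}\le\frac{C\nu}\Delta\;.
\]
By \eqref{eq:m}, the second term on the right of \eqref{eq:step1} is thus $O(\Delta\nu/L)$.

The function $x\mapsto x-\sqrt{x^2+\Delta^2}$ has derivative $2\gamma_\BCS$ at $x=\omega$. Between $\omega$ and $\tilde\omega$, its second derivative is at least $-8\Delta^2(\omega+\Delta)^{-3}$. Hence
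\[
\tilde\omega-\tilde E-2\zeta\gamma\ge\omega-E+2\zeta(\gamma_\BCS-\gamma)-\frac{4\Delta^6}{L(\omega+\Delta)^5}\;,
\]
and the last term has integral $O(\Delta\nu/L)$ by \eqref{eq:layer}. Finally, $1-h^2\le(2T\omega)^{1/2}$ and $E-\omega\le C\Delta^2/(\omega+\Delta)$, so that
\[
\int(1-h^2)\frac{(E-\omega)^2}{2\omega}\le C(T\Delta)^{1/2}\Delta\nu\int_0^\infty\frac{x^{(d-3)/2}}{(1+x)^2}\dd x\le\frac{C\Delta\nu}L\;.
\]
Altogether,
\begin{equation}\label{eq:step2}
\cE\ge e_\BCS+\cE_<+2\int h^2\zeta(\gamma_\BCS-\gamma)-\frac{C\Delta\nu}L-R\;.
\end{equation}

\smallskip
\emph{Step 3: the remainder.} We use the variable $u=(t+T)\Delta\ge L^{-2}$, and choose
\[
\theta(t)=u^{1/4}/\Delta\ge T\;.
\]
By \eqref{eq:params}, the bound $Z\ge c\nu L/\Delta^2$ and $T\Delta\le u$,
\[
\delta\le Cu^{1/8}\Bigl(\frac{\Delta\,\cE_<}{\nu L}\Bigr)^{1/2}\;,\qquad\kappa^2\le\frac{C\Delta^2}Lu^{-d/8}\;,\qquad\kappa'\le\frac{C\Delta}Lu^{1-d/8}\;.
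\]
By \eqref{eq:lambdabounds} we have $f_t^2\le\e^{1-u}\e^{-u\omega/\Delta}$. Hence \eqref{eq:lowmodes} and \eqref{eq:layer} give
\[
\int f_t^2\gamma\le C\nu u^{-1/4}\e^{-u}\;,\qquad\|f_t\|_2^2\le C\nu u^{-d/2}\e^{-u}\;,\qquad\|\lambda_-f_t\|_2^2\le C\Delta^2\nu u^{-1/8}\e^{-u}\;.
\]
For the last bound we used \eqref{eq:lambdabounds}, the inequality $\e^{-ux}\le(ux)^{-1/8}$, and $\int_0^\infty(1+x)^{-2}x^{d/2-9/8}\dd x\le C$. Since $\mathrm dt=\mathrm du/\Delta$, it follows that
\[
R\le\frac{C\Delta\nu}L\int_0^\infty\bigl(u^{-\frac14-\frac d8}+u^{\frac{15}{16}-\frac{3d}8}\bigr)\e^{-u}\dd u+C\Bigl(\frac{\Delta\nu\,\cE_<}L\Bigr)^{1/2}\int_0^\infty u^{\frac1{16}-\frac d4}\e^{-u}\dd u\;.
\]
All three exponents lie in $[-\frac{15}{16},0]$, so the integrals are bounded. Thus $R\le\frac12\cE_<+C\Delta\nu/L$, and \eqref{eq:step2} becomes \eqref{eq:lower}.
\end{proof}

We can now prove the main result. Recall that $\Delta$ and $L$ are determined by $\eps$ and $\rho$, and that $L\to\infty$ as $(\eps,\rho)\to0$ in any manner.

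\begin{thm}[Ground state of the resonant Fermi gas near four dimensions]\label{thm:main}
There are constants $L_0$ and $C$ such that the following statements hold for all $\eps\in[0,\frac12]$ and $\rho\in(0,1)$ with $L\ge L_0$.
\begin{itemize}
\setlength{\itemsep}{2mm}
\item The ground state energy satisfies $(1-C/L)\,e_\BCS\le e(\rho)\le e_\BCS$, and
\begin{equation}\label{eq:xi}
\bigl|2L^{1+2/d}\,\xi(\eps,\rho)-1\bigr|\le\frac CL\;.
\end{equation}
\item In every low-energy state, and in particular in every minimizer:
\begin{itemize}
\setlength{\itemsep}{1mm}
\item the double occupancy satisfies $\bigl|U^2\langle n_{0\up}n_{0\dn}\rangle-\Delta^2\bigr|\le C\Delta^2/L$;
\item the momentum distribution satisfies
\[
\int\frac{|\gamma-\gamma_\BCS|}{\omega+\Delta}\le\frac C{\sqrt L}\int\frac{\gamma_\BCS}{\omega+\Delta}\;;
\]
\item the pair correlation function satisfies, for all $y\in\IZ^4$,
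\[
\frac{\Re\langle B^*\,\tau_yB\rangle}{\langle B^*B\rangle}\ge1-\frac{C\Delta|y|^{2s}}{L^2}-\frac C{L^4}\;.
\]
\end{itemize}
\end{itemize}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:upper}, a minimizer is a low-energy state. Proposition~\ref{prop:lower} then gives $e(\rho)\ge e_\BCS-C\Delta\nu/L$, and the first point follows from \eqref{eq:energies}.

Since $U^2\langle B^*B\rangle=4m^2$, the claim on the double occupancy is \eqref{eq:m}. Inserting $\cE\le e_\BCS$ in \eqref{eq:lower}, we obtain
\begin{equation}\label{eq:remainders}
\cE_<\le\frac{C\Delta\nu}L\;,\qquad\int\frac{\Delta h^2}{\omega+\Delta}|\gamma-\gamma_\BCS|\le\frac{C\nu}{\sqrt L}\;.
\end{equation}
On $\{\omega\le1/T\}$ we have $h^2\ge\e^{-2}$. On the complement we have $\Delta/(\omega+\Delta)\le L^{-2}$, while $\int(\gamma+\gamma_\BCS)=\rho\le C\nu L$. The factor $h^2$ can thus be dropped from \eqref{eq:remainders}. Moreover $\int\Delta\gamma_\BCS/(\omega+\Delta)\ge c\,n(\Delta)\ge c\nu$, and the claim on the momentum distribution follows.

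Finally, by translation invariance and Corollary~\ref{cor:stiff},
\[
1-\frac{\Re\langle B^*\,\tau_yB\rangle}{\langle B^*B\rangle}=\frac{\|(\tau_y\ph-\ph)\Psi\|^2}{2m^2}\le\frac{C\max(|y|^{2s},T)\,\cE_<}{m^2Z}\;.
\]
By \eqref{eq:Z}, \eqref{eq:m} and \eqref{eq:remainders}, the right-hand side is at most $C\Delta\max(|y|^{2s},T)/L^2$.
\end{proof}

\begin{rem*}
The BCS state has equal spin densities, so the theorem is unchanged if this constraint is imposed. The last estimate shows that the pair field is coherent over regions containing up to $o(L^{d+1})$ particles. It does not establish long-range order.
\end{rem*}

\subsection{The two limits: dimension $4-\eps$ and the four-dimensional Hubbard model}

For $\eps>0$, the parameter $L$ remains finite in the zero-range limit.

\begin{cor}[The Nishida--Son expansion]\label{cor:eps}
As $\eps\downarrow0$, both $\liminf_{\rho\to0}\xi(\eps,\rho)$ and $\limsup_{\rho\to0}\xi(\eps,\rho)$ are equal to
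\[
\tfrac12\eps^{3/2}+\tfrac1{16}\eps^{5/2}\ln\eps+O(\eps^{5/2})\;.
\]
\end{cor}
\begin{proof}
Fix $0<\eps<1/L_0$. As $\rho\to0$ we have $\Delta\to0$ and $L\to1/\eps$. Since $1+\frac2d=\frac32+\frac\eps{8-2\eps}$, \eqref{eq:xi} shows that both limits equal
\[
\tfrac12\eps^{3/2}\exp\Bigl(\frac{\eps\ln\eps}{8-2\eps}\Bigr)\bigl(1+O(\eps)\bigr)=\tfrac12\eps^{3/2}\Bigl(1+\frac{\eps\ln\eps}8+O(\eps)\Bigr)\;.\qedhere
\]
\end{proof}

For $\eps=0$, the parameter $L$ diverges logarithmically, and $4/|\ln\rho|$ takes over the role of $\eps$.

\begin{cor}[The Hubbard model on $\IZ^4$ at its binding threshold]\label{cor:four}
As $\rho\to0$,
\[
\xi(0,\rho)=\frac4{|\ln\rho|^{3/2}}\Bigl(1-\frac32\,\frac{\ln|\ln\rho|}{|\ln\rho|}+O\Bigl(\frac1{|\ln\rho|}\Bigr)\Bigr)\;.
\]
\end{cor}
\begin{proof}
Here $\nu=\Delta^2=\e^{-4L}$, so \eqref{eq:Z} gives $|\ln\rho|=4L-\ln L+O(1)$. Hence $4L=|\ln\rho|+\ln|\ln\rho|+O(1)$. By \eqref{eq:xi}, $\xi(0,\rho)=4(4L)^{-3/2}(1+O(1/L))$.
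\end{proof}

\begin{rem*}
The relative error $1/L$ in Theorem~\ref{thm:main} has the order of the two-loop correction to the BCS energy computed in \cite{NS1}, so we expect it to be optimal. We do not determine the coefficient of $\eps^{5/2}$. It involves the dispersion of a moving pair, and may depend on how the non-integer dimension is realized. We also make no claim about the extrapolation of \eqref{eq:NS} to $\eps=1$.
\end{rem*}

\appendix

\section{One-Particle Integrals}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:integrals}]
By \eqref{eq:dos} and the layer cake formula, for $\lambda>0$ and non-increasing $\Phi\ge0$,
\begin{equation}\label{eq:layer2}
\int\Phi(\omega/\lambda)=\frac{c_0d}2\lambda^{d/2}\int_0^\infty\Phi(x)x^{d/2-1}\dd x+O\Bigl(\lambda^{(d+1)/2}\int_0^\infty\Phi(x)x^{(d-1)/2}\dd x\Bigr)\;.
\end{equation}

\emph{The renormalization constant.} With $\Phi(x)=\e^{-2x}$ and $\lambda=1/t$, we obtain
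\[
tp(t)=c_0\Gamma(1+\tfrac d2)2^{-d/2}\,t^{\eps/2-1}+O(t^{(\eps-3)/2})\;.
\]
Here $\Gamma(1+\frac d2)2^{-d/2}=\frac12+O(\eps)$ and $\int_1^{1/\Delta}t^{\eps/2-1}\dd t=2\Delta^{-\eps/2}L$. Since $p\le1$, $\eps L\le1$ and $\Delta^{-\eps/2}\ge1$, it follows that $Z(1/\Delta)=c_0\Delta^{-\eps/2}(L+O(1))$. As $\Delta^{2-\eps/2}=\nu$, this is the first claim in \eqref{eq:Z}. The third follows from it and from
\[
\Delta^2\bigl(Z(1/\Delta)-Z\bigr)\le C\nu\int_T^{1/\Delta}\frac{\mathrm dt}t=2C\nu\ln L\;.
\]

\emph{The density.} With $x=\omega/\Delta$ we have
\[
\rho-2\Delta^2Z(1/\Delta)=\int\Bigl(1-\frac x{\sqrt{1+x^2}}-\frac{\eta(x)}{2x^2}\Bigr)\;.
\]
The integrand is bounded in modulus by $C(1+x)^{-4}$. By \eqref{eq:layer}, the integral is $O(\nu)$.

\emph{The BCS energy.} We have $e_\BCS=\Delta\int\Phi(\omega/\Delta)$ with $\Phi(x)=(\sqrt{1+x^2}-x)^2/(2x)$. This function is decreasing and at most $Cx^{-1}(1+x)^{-2}$. The substitution $x=\sinh\vartheta$ gives
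\[
\int_0^\infty\Phi(x)\,x\dd x=\frac12\int_0^\infty\e^{-2\vartheta}\cosh\vartheta\dd\vartheta=\frac13\;,
\]
and hence $\int_0^\infty\Phi(x)x^{d/2-1}\dd x=\frac13+O(\eps)$. By \eqref{eq:layer2}, $e_\BCS=\frac23c_0\Delta\nu(1+O(\eps+\Delta^{1/2}))$. The error is $O(1/L)$ by \eqref{eq:small}.

\emph{The free gas.} Define the Fermi energy by $\rho=2n(E_F)$. By \eqref{eq:dos}, \eqref{eq:Z} and \eqref{eq:small}, $E_F\le C\Delta L^{2/d}\le CL\e^{-2L}$. Thus $E_F^{1/2}=O(1/L)$, and \eqref{eq:dos} and \eqref{eq:Z} yield $(E_F/\Delta)^{d/2}=L+O(1)$. The free energy is minimized by $\gamma=\mathbf 1_{\{\omega\le E_F\}}$, so
\[
e_0(\rho)=2E_F\,n(E_F)-2\int_0^{E_F}n(x)\dd x=\frac{2c_0d}{d+2}E_F^{1+d/2}\bigl(1+O(1/L)\bigr)\;.
\]
Since $2d/(d+2)=\frac43+O(\eps)$, this is the second claim in \eqref{eq:energies}.
\end{proof}

\end{document}
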